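\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\def\Cr{{\mbox {\sc cr}}}
\def\rcro{{\mbox {\sc rcr}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\title{Using affine planes and a product inequality in crossing number bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C10; secondary 05B25, 05D40}
\keywords{$k$-planar crossing number, affine plane, tensor power trick}

\begin{document}

\begin{abstract}
The {\em $k$-planar crossing number} $\Cr_k(G)$ is the least total number of crossings with which the edges of a graph $G$ can be drawn on $k$ planes. Let $\alpha_k$ be the best constant in the inequality $\Cr_k(G)\le\alpha_k\Cr_1(G)$. Asplund et al. proved that $\alpha_k=\frac{1}{k^2}(1+o(1))$ as $k\to\infty$, relying on the existence of resolvable block designs and of the midrange crossing constant. We give a short proof that needs neither. The upper bound comes from labeling the vertices by random points of $\FF_q^2$, and the lower bound from Euler's formula and the inequality $\alpha_{k\ell}\le\alpha_k\alpha_\ell$. The proof also yields better bounds for small $k$, and it covers the bipartite and rectilinear variants.
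\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Asplund, Clark, Cochran, Czabarka, Hamm, Spencer, Sz\'ekely, Taylor, and Wang \cite{blocks}, whose notation we keep.

Graphs are finite and simple. In a \emph{drawing} of a graph, the vertices are distinct points of the plane and each edge is a simple arc that joins its endvertices and avoids all other vertices. Apart from common endvertices, two arcs may meet only in finitely many proper crossings, and each crossing lies on just two arcs. The \emph{crossing number} $\Cr(G)$ is the least number of crossings in a drawing of $G$; see \cite{schaefer} for background.

Owens \cite{owens} studied drawings that are spread over two planes, and Shahrokhi, S\'ykora, Sz\'ekely, and Vr\v to \cite{kplanar} allowed any number of planes. Their \emph{$k$-planar crossing number} is
$$\Cr_k(G)=\min\{\Cr(G_1)+\cdots+\Cr(G_k):\ G_1\cup\cdots\cup G_k=G\}.$$
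To measure what the extra planes save, put
$$\alpha_k=\sup\frac{\Cr_k(G)}{\Cr(G)},$$
with $G$ ranging over the nonplanar graphs. Planes may be left empty, so $\alpha_k$ is nonincreasing in $k$.

Czabarka, S\'ykora, Sz\'ekely, and Vr\v to \cite{bipII} obtained $\alpha_2\le\frac38$ by labeling the vertices at random. Pach, Sz\'ekely, T\'oth, and T\'oth \cite{pach} carried that method over to $k$ planes and proved $\frac1{k^2}\le\alpha_k\le\frac2{k^2}-\frac1{k^3}$. Asplund et al. then removed the factor $2$.

\begin{theorem}[\cite{blocks}]\label{th:main}
$\alpha_k=\frac1{k^2}(1+o(1))$ as $k\to\infty$.
\end{theorem}

Each half of their proof rests on a substantial theorem. The upper bound uses the result of Ray-Chaudhuri and Wilson \cite{RW} that resolvable designs of any fixed block size exist for all large admissible orders. The lower bound is taken from \cite{pach}, where it is derived from the existence of the midrange crossing constant, a theorem of Pach, Spencer, and T\'oth \cite{PST}.

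We prove both halves directly. For the lower bound, we observe that $\alpha_k$ is submultiplicative. This turns the crude estimate $\alpha_k=\Omega(1/k^2)$, which Euler's formula provides, into $\alpha_k\ge1/k^2$ for every $k$. For the upper bound, we keep the random labeling but let the block size grow with $k$. The lines of $\FF_q^2$ can then serve as the blocks, and their symmetry replaces the case analysis of \cite{blocks}.

\begin{theorem}\label{th:affine}
If $q$ is a prime power, then $\alpha_{q+1}\le\frac1{q(q+1)}$.
\end{theorem}

The prime number theorem takes us from these values of $k$ to all $k$ in one line. It is only a convenience: Section~\ref{noprimes} shows that the powers of $2$ and $3$ suffice. Theorem~\ref{th:affine} also improves the bounds tabulated in \cite{blocks} for $4\le k\le10$; see Table~\ref{table}.

\begin{table}[ht]
\begin{center}
\def\arraystretch{1.4}
\begin{tabular}{|c|c|c|c|}
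\hline
$k$ & bound tabulated in \cite{blocks} & bound from Theorem~\ref{th:affine} & lower bound\\
\hline\hline
$3$ & $1/6\lessapprox0.1667$ & $1/6\lessapprox0.1667$ & $1/9$\\
$4$ & $235/2401\lessapprox0.0979$ & $1/12\lessapprox0.0834$ & $1/16$\\
$5$ & $1/15\lessapprox0.0667$ & $1/20=0.05$ & $1/25$\\
$6$ & $17/432\lessapprox0.0394$ & $1/30\lessapprox0.0334$ & $1/36$\\
$7$ & $1/28\lessapprox0.0358$ & $1/30\lessapprox0.0334$ & $1/49$\\
$8$ & $85/3375\lessapprox0.0252$ & $1/56\lessapprox0.0179$ & $1/64$\\
$9$ & $13/729\lessapprox0.0179$ & $1/72\lessapprox0.0139$ & $1/81$\\
$10$ & $325/21952\lessapprox0.0149$ & $1/90\lessapprox0.0112$ & $1/100$\\
\hline
\end{tabular}
\end{center}
\caption{Bounds on $\alpha_k$. For $k=7$ we use $\alpha_7\le\alpha_6$.}\label{table}
\end{table}

Let $\beta_k$ be defined like $\alpha_k$, but with $G$ ranging over the nonplanar \emph{bipartite} graphs. The earlier proof of the next theorem required a bipartite version of the midrange crossing constant \cite{classes}, which we can also do without.

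\begin{theorem}[\cite{blocks}]\label{th:bip}
$\beta_k=\frac1{k^2}$ for every $k\ge1$.
\end{theorem}

Allowing only straight-line drawings gives the \emph{rectilinear crossing number} $\rcro(G)$. Writing $\rcro$ for $\Cr$ in the definitions above gives $\rcro_k(G)$, $\overline{\alpha}_k$, and $\overline{\beta}_k$. As in \cite{pach,blocks}, the arguments carry over.

\begin{theorem}\label{th:rect}
Theorems~\ref{th:main}--\ref{th:bip} also hold for $\overline{\alpha}_k$ and $\overline{\beta}_k$.
\end{theorem}

\section{Methodology}\label{method}

We use two textbook facts about drawings (see \cite{schaefer}). First, in a drawing of $G$ with $\Cr(G)$ crossings, edges that cross have no common endvertex. Second, a graph with $n$ vertices and $e$ edges has crossing number at least $e-3n$. Indeed, deleting one edge per crossing leaves a planar graph, which has at most $3n$ edges by Euler's formula.

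The first lemma is the drawing procedure of \cite{bipII,pach,blocks}, in the form that we need.

\begin{lemma}\label{lem:types}
Let $T$ be a finite set of \emph{types}, partitioned into $k$ classes. Suppose that the edges of $G$ are given random types so that
\begin{enumerate}
\item[(a)] two edges with no common endvertex have independent, uniformly distributed types;
\item[(b)] two edges whose types are different members of one class never have a common endvertex.
\end{enumerate}
Then $\Cr_k(G)\le\Cr(G)/|T|$.
\end{lemma}

\begin{proof}
Fix a drawing of $G$ with $\Cr(G)$ crossings. By (a), the two edges of any crossing have equal types with probability $1/|T|$. So we can fix an outcome in which at most $\Cr(G)/|T|$ crossings are between edges of equal type. The edges of each type form a subgraph, which inherits a drawing. By (b), the subgraphs belonging to one class are vertex-disjoint, so their drawings can be placed side by side on one plane. This uses $k$ planes, and only crossings between edges of equal type remain.
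\end{proof}

The second lemma comes from decomposing a graph twice.

\begin{lemma}\label{lem:product}
$\alpha_{k\ell}\le\alpha_k\alpha_\ell$ for all $k,\ell\ge1$.
\end{lemma}

\begin{proof}
The inequality $\Cr_\ell(H)\le\alpha_\ell\Cr(H)$ holds for every graph $H$, since both sides vanish when $H$ is planar. Let $G=G_1\cup\cdots\cup G_k$ attain $\Cr_k(G)$, and give each $G_i$ its own $\ell$ planes. Then
$$\Cr_{k\ell}(G)\le\sum_{i=1}^k\Cr_\ell(G_i)\le\alpha_\ell\sum_{i=1}^k\Cr(G_i)=\alpha_\ell\Cr_k(G)\le\alpha_\ell\alpha_k\Cr(G).\qedhere$$
\end{proof}

\section{Affine planes and proof of Theorems~\ref{th:main} and~\ref{th:affine}}

The affine plane $\FF_q^2$ has $q(q+1)$ lines of $q$ points each, and they fall into $q+1$ classes of parallel lines. Two distinct points lie on exactly one line, and each point lies on $q+1$ lines.

Coloring edges by directions in this plane is Gy\'arf\'as's construction of colorings with small monochromatic components \cite{gyarfas}. Conlon and Tyomkyn \cite{CT} noted that on a complete graph it can be made to leave about a $\frac1{q(q+1)}$ fraction of the edges in each component; see also \cite{CLT}. Making a random choice for an edge whose ends have the same label is a device that \cite{blocks} uses for odd $k$, and our case $q=2$ is the case $k=3$ there.

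\subsection{Proof of Theorem~\ref{th:affine}: $\alpha_{q+1}\le\frac1{q(q+1)}$}

\begin{proof}
We apply Lemma~\ref{lem:types} with the lines as types and the parallel classes as classes. Label the vertices $v$ of $G$ by independent uniform points $\xi(v)\in\FF_q^2$. Then, independently for each edge $uv$, choose its type uniformly among the lines that contain both $\xi(u)$ and $\xi(v)$. For every line $L$,
$$\PP[uv\text{ has type }L]=\frac{q(q-1)}{q^4}+\frac{q}{q^4}\cdot\frac1{q+1},$$
which does not depend on $L$. Edges with no common endvertex get their types from disjoint sets of independent choices, so (a) holds. If two edges share a vertex $v$, then both of their lines contain $\xi(v)$. Distinct parallel lines are disjoint, so (b) holds. Hence $\Cr_{q+1}(G)\le\frac{1}{q(q+1)}\Cr(G)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}: $\alpha_k=\frac1{k^2}(1+o(1))$}\label{mainproof}

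The lower bound begins with a standard use of Euler's formula (compare \cite{kplanar}). We then remove the constant by the equally standard tensor power trick (see \cite{tao}).

\begin{proof}
For $m\ge1$, the nonplanar graph $G=K_{7m,7m}$ has $14m$ vertices and $49m^2$ edges. Applying the bound $e-3n$ on each of $m$ planes gives
$$\Cr_m(G)\ge49m^2-3\cdot14m\cdot m=7m^2.$$
In a straight-line drawing two edges cross at most once, so $\Cr(G)\le(49m^2)^2$. Thus $\alpha_m\ge\frac1{343m^2}$. Taking $m=k^t$ and using Lemma~\ref{lem:product}, we get
$$\alpha_k^{\,t}\ge\alpha_{k^t}\ge\frac1{343\,k^{2t}}.$$
Taking $t$-th roots and letting $t\to\infty$ shows that $\alpha_k\ge1/k^2$ for every $k$.

For the upper bound, let $k\ge3$ and let $p$ be the largest prime below $k$. The prime number theorem gives $p/k\to1$, so by Theorem~\ref{th:affine},
$$\alpha_k\le\alpha_{p+1}<\frac1{p^2}=\frac1{k^2}(1+o(1)).\qedhere$$
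\end{proof}

The proof also controls the error term. Baker, Harman, and Pintz \cite{BHP} showed that $[x-x^{0.525},x]$ contains a prime for all large $x$, and this gives $\alpha_k=\frac1{k^2}(1+O(k^{-0.475}))$.

\subsection{The upper bound without the prime number theorem}\label{noprimes}

The last step of the proof can be replaced by the following elementary argument.

Fix an integer $t\ge1$. Since $\log_23$ is irrational, its positive multiples are dense modulo $1$. So there is a $B$ such that the numbers $b\log_23$ with $t\le b\le B$ meet every interval of length $1/t$ modulo $1$. For every large $x$, the interval $[\log_2x-1/t,\,\log_2x]$ therefore contains a number $a+b\log_23$ with integers $a,b\ge t$, that is,
$$2^{-1/t}x\le2^a3^b\le x.$$
For large $k$, take $x=k/(1+2^{-t})^2$. Then $(2^a+1)(3^b+1)\le k$, and Lemma~\ref{lem:product} and Theorem~\ref{th:affine} give
$$\alpha_k\le\alpha_{2^a+1}\,\alpha_{3^b+1}\le\frac1{(2^a3^b)^2}\le\frac{4^{1/t}(1+2^{-t})^4}{k^2}.$$
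The last numerator tends to $1$ as $t\to\infty$, so $\limsup_{k\to\infty}k^2\alpha_k\le1$.

\section{Proof of Theorem~\ref{th:bip}}

Subgraphs of bipartite graphs are bipartite, so the proof of Lemma~\ref{lem:product} gives $\beta_{k\ell}\le\beta_k\beta_\ell$. The graphs $K_{7m,7m}$ are bipartite too, so the argument of Section~\ref{mainproof} gives $\beta_k\ge1/k^2$.

The upper bound is the construction of \cite{blocks}. Label the vertices by independent uniform elements $\xi(v)\in\mathbb{Z}_k$. An edge $uv$, with $u$ on the first side of the bipartition, gets the type $(\xi(u),\xi(v))$. Sort the $k^2$ types $(i,j)$ into $k$ classes by the value of $i-j$. Condition (a) of Lemma~\ref{lem:types} is immediate. Condition (b) holds because different types in one class differ in both coordinates. Hence $\beta_k\le1/k^2$.\qed

\section{Theorem~\ref{th:rect}: rectilinear drawings}

Segments with a common endvertex do not cross, and placing drawings side by side keeps them straight. So Lemma~\ref{lem:types} holds for $\rcro$. Planar graphs have $\rcro(G)=0$ by F\'ary's theorem \cite{fary}, so Lemma~\ref{lem:product} holds for $\overline{\alpha}_k$ and $\overline{\beta}_k$. Both estimates for $K_{7m,7m}$ remain valid, the first because $\rcro_m(G)\ge\Cr_m(G)$ and the second because it came from a straight-line drawing. The proofs above use nothing else about drawings.\qed

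\end{document}
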